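\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Fibers and bases of hyperbolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which hyperbolic groups occur, up to quasi-isometry, as fibers of hyperbolic metric graph bundles, and over which bases. A non-elementary hyperbolic group is a fiber over an unbounded base exactly when its boundary has a finite-to-one map to a dendrite, or equivalently when deleting the hanging Fuchsian vertices from its JSJ splittings leaves only virtually free groups. The fibers can be made uniformly quasi-isometric to the group exactly when there are no rigid vertices. In both cases, every hyperbolic graph of bounded valence occurs as the base.
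\end{abstract}

\maketitle

\section{Introduction}

We begin from a result of Lazarovich, Margolis and Mj. Its first part extends to commensurated subgroups a theorem on normal subgroups that rests on work of Bestvina, Paulin, Rips and Sela. Its second part is the geometric statement that takes the place of the Rips machine in the proof. Throughout, a \emph{hyperbolic bundle} is a metric graph bundle with controlled hyperbolic fibers whose total space is hyperbolic and has bounded valence (see Section~\ref{sec-bundles}).

\begin{theorem}[{\cite[Theorems A and B]{LMM}}]\label{thm-lmm}
Let $H$ be a hyperbolic group.
\begin{enumerate}
\item If $H$ is a commensurated subgroup of infinite index in a hyperbolic group, then it is virtually a free product of surface groups and free groups.
\item If $H$ is one-ended and quasi-isometric to a fiber of a hyperbolic bundle with unbounded base, then it virtually splits over a 2-ended subgroup.
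\end{enumerate}
\end{theorem}

The second conclusion is much weaker than the first, and it leaves open which groups really are fibers. The same paper asks how complicated the base can be, and in particular whether the base coming from a commensurated subgroup can be one-ended. Here we find all the fibers and all the bases of hyperbolic bundles whose fibers are quasi-isometric to groups.

Say that $H$ is a \emph{fiber over} a graph $B$ if it is quasi-isometric to a fiber of a hyperbolic bundle with base $B$. It is a \emph{uniform fiber over} $B$ if the bundle can be chosen so that all fibers are quasi-isometric to $H$ with the same constants. A subgroup as in Theorem~\ref{thm-lmm}(1), if non-elementary, is a uniform fiber over its Cayley--Abels graph.

The \emph{one-ended factors} of $H$ are the one-ended vertex groups of its Stallings--Dunwoody decomposition. Take a factor that is not virtually a surface group, and delete the hanging Fuchsian vertices from its JSJ tree. The stabilizers of the remaining components, as the factor varies, will be called the \emph{cores} of $H$.

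\begin{theoremA}\label{thmA}
For a non-elementary hyperbolic group $H$, the following are equivalent.
\begin{enumerate}
\item $H$ is a fiber over some unbounded graph.
\item $H$ is a fiber over every hyperbolic graph of bounded valence.
\item There is a continuous finite-to-one map from $\partial H$ to a dendrite.
\item Every core of $H$ is virtually free.
\end{enumerate}
\end{theoremA}

\begin{theoremA}\label{thmB}
For a non-elementary hyperbolic group $H$, the following are equivalent.
\begin{enumerate}
\item $H$ is a uniform fiber over some unbounded graph.
\item $H$ is a uniform fiber over every hyperbolic graph of bounded valence.
\item No one-ended factor of $H$ has a rigid vertex in its JSJ splitting.
\end{enumerate}
\end{theoremA}

The base of a hyperbolic bundle is always hyperbolic and of bounded valence. So the two theorems list all pairs consisting of a fiber and an unbounded base, and they show that the fiber places no constraint on the base.

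\subsection{About the proofs.}
The obstructions come from the Cannon--Thurston map of a bundle over a ray. This map has finite fibers and its target is a dendrite. Hence $\partial H$ has uncountably many disjoint finite cuts. The limit set of a core contains only countably many local cut points of the boundary of its factor, and this forces it to be totally disconnected. If the fibers are uniform, two JSJ lines can never be stretched side by side. A generic cut then crosses at most one of them, which is impossible at a rigid vertex.

Most of the paper is devoted to the converse. We need to stretch a hanging Fuchsian piece so that \emph{all} of its boundary lines grow exponentially, while its local geometry stays under control. This cannot be done equivariantly. We use a flat surface assembled from horizontal strips, arranged so that no vertical segment joins two boundary lines except through a singular point. Its singular points are placed along a badly approximable lattice, and so its geometry stays bounded when we expand horizontally and contract vertically.

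Copies of this surface are glued to the cores with Diophantine offsets, which makes paths through many pieces flare as well. Finally, sliding $q$ families of singular points independently turns the ray of deformations into a region of $\Hy^{q+1}$. By the Bonk--Schramm theorem, every hyperbolic graph of bounded valence embeds in such a region.

\subsection{Examples of fibers}
Let $w\in F(x,y)$ be a word that is not a proper power and is rigid in the sense of \cite{CMac}. Consider the following one-ended hyperbolic groups.
\begin{enumerate}
\item $\langle a_1,b_1,a_2,b_2,a_3,b_3\mid [a_1,b_1]=[a_2,b_2]=[a_3,b_3]\rangle$ is a uniform fiber. By Theorem~\ref{thm-lmm}(1) it is never a commensurated subgroup of infinite index in a hyperbolic group.
\item $\langle x,y,a,b\mid w(x,y)=[a,b]\rangle$ is a fiber, but not a uniform fiber over any unbounded graph.
\item The double $F(x,y)*_{\langle w\rangle}F(x,y)$ is not a fiber over any unbounded graph, although it splits over $\Z$.
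\end{enumerate}
Thus the first conclusion of Theorem~\ref{thm-lmm} fails for bundles, and the second has no converse. By \cite{CM}, Theorem~\ref{thmA}(4) implies that $\partial H$ has conformal dimension at most one. This was noted for fibers without 2-torsion in \cite[\S5.4]{LMM}. The third example shows that it does not characterize fibers.

\subsection{A word on earlier work}
That the boundary of a bundle over a ray is a dendrite is due to Bowditch \cite{Bow13}. The finiteness of Cannon--Thurston fibers is due to Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM}; we include the short argument needed here. The idea of producing higher-dimensional bases by moving points along a horizontal foliation comes from Leininger and Schleimer \cite{LS}. For surface groups, Theorem~\ref{thmB}(2) can be extracted from their work and \cite{BS}. Lemma~\ref{lem-match} is a non-periodic version of results of Behrstock--Neumann \cite{BN} and Cashen--Martin \cite{CMar}.

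Our bundles come with no cocompact group action. So we answer the question about bases in \cite[\S1.2]{LMM} for bundles, and make no claim about it for groups.

\section{Preliminaries on Bundles, JSJ Splittings and Fat Trees}

\subsection{Metric graph bundles}\label{sec-bundles}
Following \cite{MS}, a \emph{metric graph bundle} is a surjective simplicial map $p:X\to B$ of connected graphs with two properties. The fibers $F_b=p^{-1}(b)$ over vertices are connected and uniformly properly embedded in $X$. If $b,b'$ are adjacent, each vertex of $F_b$ has a neighbor in $F_{b'}$. The fibers are \emph{controlled hyperbolic} if they are uniformly hyperbolic and each of their points is uniformly close to the barycenter of an ideal triangle.

The bundle \emph{flares} if for each $k$ there are $\lambda>1$, $n$ and $M$ with the following property. Take two $k$-quasi-isometric sections over a geodesic $\gamma:[-n,n]\to B$, at distance at least $M$ in the fiber over $\gamma(0)$. Then their distance in the fiber over $\gamma(-n)$ or over $\gamma(n)$ is at least $\lambda$ times as large.

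\begin{theorem}[{\cite[Proposition 2.10, Theorem 4.3, Proposition 5.8]{MS}}]\label{thm-comb}
A metric graph bundle with controlled hyperbolic fibers has hyperbolic total space if and only if its base is hyperbolic and it flares.
\end{theorem}

In particular, the restriction of a hyperbolic bundle to a geodesic ray of the base is a hyperbolic bundle.

\subsection{Ladders and the Cannon--Thurston map}
Let $p:X\to[0,\infty)$ be a hyperbolic bundle. Following edges gives uniform quasi-isometries $F_n\to F_{n+1}$, which we use to identify all the boundaries $\partial F_n$. For distinct $a,b\in\partial F_0$, let $\ell_n(a,b)$ be a geodesic of $F_n$ joining them. The \emph{ladder} $\LL(a,b)$ is $\bigcup_n\ell_n(a,b)$. For distinct $a,b,c$, let $s_{abc}(n)$ be a barycenter of this triple in $F_n$. The sections $s_{abc}$ are uniform quasi-geodesic rays, and $s_{abc}$ stays near $\LL(a,b)$.

A \emph{dendrite} is a locally connected continuum containing no circle. Two of its points are joined by a unique arc. They are separated by each interior point of that arc, and every subcontinuum containing them contains the arc.

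\begin{theorem}\label{thm-ct}
Let $p:X\to[0,\infty)$ be a hyperbolic bundle.
\begin{enumerate}
\item The inclusion $F_0\to X$ extends continuously to a map $f:\partial F_0\to\partial X$ \cite[Theorem 5.3]{MS}.
\item $\partial X$ is a dendrite \cite[Theorem 1.2.5]{Bow13}.
\item Ladders are quasiconvex in $X$ \cite[Theorem 3.5]{LMM}.
\item If $f(a)=f(b)$, the limit set of $\LL(a,b)$ is this one point \cite[Lemma 3.10]{LMM}.
\end{enumerate}
\end{theorem}

\subsection{The JSJ splitting}
The one-ended factors of a hyperbolic group $H$ are quasiconvex, and the limit sets of their conjugates are the non-degenerate components of $\partial H$. These limit sets are locally connected \cite{Swa}.

A \emph{hanging Fuchsian} vertex group acts properly and cocompactly on a convex subset of $\Hy^2$ with non-empty geodesic boundary. It is non-elementary, and the edges at its vertex correspond bijectively to the boundary geodesics, with the same stabilizers.

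\begin{theorem}[{\cite[Theorem 0.1 and \S5]{Bow98}}]\label{thm-jsj}
Let $H_0$ be a one-ended hyperbolic group that is not virtually a surface group. Then $H_0$ acts on a canonical tree with finite quotient and 2-ended edge groups. Each vertex group is quasiconvex, and is 2-ended, hanging Fuchsian, or of a third, non-elementary type, called rigid. Adjacent vertices have different types. Moreover:
\begin{enumerate}
\item every local cut point of $\partial H_0$ lies in the limit set of a 2-ended or hanging Fuchsian vertex group;
\item the limit sets of the edge groups, which we call \emph{edge pairs}, are determined by the topology of $\partial H_0$.
\end{enumerate}
\end{theorem}

We use the standard description of the boundary of a splitting of $H_0$ over 2-ended groups. If $K$ is a vertex group, then $K$ is quasiconvex, and $\partial H_0$ is the union of $\partial K$ and closed sets $M_e$, one for each edge $e$ at the vertex. The set $M_e$ is the limit set of the part beyond $e$, and it meets $\partial K$ in the edge pair of $e$. Distinct sets $M_e$ are disjoint outside $\partial K$, and their diameters tend to zero.

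A core is a vertex group of a collapse of the JSJ tree. By this description and (1), \emph{the limit set of a core contains only countably many local cut points of $\partial H_0$.}

\subsection{Fat trees}
A \emph{fat tree} is a locally finite planar tree with all valences at least $3$. Its \emph{lines} are the bi-infinite paths bounding the complementary regions. We equip each line with a parametrization by $\R$ and with a color from a finite set. The fat tree is \emph{$N$-bounded} if its valences are at most $N$, each parametrization is an $N$-quasi-isometry onto the line, and each point is within distance $N$ of a line of each color. An \emph{isometry} between two lines means an isometry of their parameter spaces.

The following lemma is proved in Section~\ref{sec-match}.

\begin{lemma}\label{lem-match}
For each $N$ there is $K$ with the following property. Let $T,T'$ be $N$-bounded fat trees with the same set of colors, and let $g:\ell\to\ell'$ be an isometry between two lines of the same color. Then there are a $K$-quasi-isometry $\phi:T\to T'$ and a color-preserving bijection $c\mapsto c'$ between the lines, taking $\ell$ to $\ell'$, such that on each line $c$ the map $\phi$ is $K$-close to an isometry $c\to c'$. For $c=\ell$ this isometry is $g$.
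\end{lemma}

\section{Finite Cuts in the Boundary of a Fiber}\label{sec-nec}

In this section $p:X\to[0,\infty)$ is a hyperbolic bundle and $F_0$ is quasi-isometric to $H$. We identify $\partial F_0$ with $\partial H$, and $f$ is the map of Theorem~\ref{thm-ct}.

\begin{lemma}[cf.\ \cite{BHLM}]\label{lem-finite}
The map $f$ is finite-to-one.
\end{lemma}

\begin{proof}
Let $Z$ be a finite set of at least three points on which $f$ is constant. By Theorem~\ref{thm-ct}(4), the sections $s_{abc}$ with $a,b,c\in Z$ all converge to the same point. They are uniform quasi-geodesics, so for large $n$ their values at $n$ are uniformly close in $X$, and hence in $F_n$. Thus all the geodesics $\ell_n(a,b)$ with $a,b\in Z$ pass uniformly close to one vertex $x$. The rays of $F_n$ from $x$ to the points of $Z$ then meet a sphere of uniform radius about $x$ in distinct vertices. Bounded valence gives a bound on $|Z|$.
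\end{proof}

\subsection{Cores are virtually free}

\begin{lemma}\label{lem-clopen}
Let $K$ be a core in a one-ended factor $H_0$, and let $g:\partial H_0\to\DD$ be a continuous finite-to-one map to a dendrite. For all but countably many $\xi\in\DD$, and for every component $\DD'$ of $\DD-\{\xi\}$, there is a clopen subset $U$ of $\partial K$ with
\[
U-g^{-1}(\xi)=\partial K\cap g^{-1}(\DD').
\]
\end{lemma}

\begin{proof}
After excluding countably many $\xi$, no point of the finite set $Z=g^{-1}(\xi)$ lying in $\partial K$ is a local cut point of $\partial H_0$. Each $z\in Z\cap\partial K$ then has a neighborhood $N_z$ in $\partial H_0$ such that $N_z-\{z\}$ is connected and misses $Z$. So $g(N_z-\{z\})$ lies in one component of $\DD-\{\xi\}$. Put $z$ in $U$ exactly when this component is $\DD'$. The components of $\DD-\{\xi\}$ are open, so the indicator function of $U$ is locally constant on $\partial K$.
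\end{proof}

\begin{prop}\label{prop-cores}
If $\partial H$ has a continuous finite-to-one map $g$ to a dendrite, then every core of $H$ is virtually free.
\end{prop}

\begin{proof}
Let $K$ be a core, and let $a,b\in\partial K$ have distinct images. Apply Lemma~\ref{lem-clopen} at an interior point of the arc from $g(a)$ to $g(b)$. This gives a clopen subset of $\partial K$ containing $a$ but not $b$. Hence each component of $\partial K$ lies in a fiber of $g$, and is a point. A hyperbolic group with totally disconnected boundary has no one-ended factors, so it is virtually free.
\end{proof}

\subsection{Uniform fibers have no rigid vertices}
For an edge pair $\ell=\{a,b\}$, let $A_\ell\subset\partial X$ be the possibly degenerate arc from $f(a)$ to $f(b)$.

\begin{lemma}\label{lem-arcs}
Suppose the fibers $F_n$ are uniformly quasi-isometric to $H$. If $\ell\ne\ell'$ are edge pairs, then $A_\ell\cap A_{\ell'}$ has at most one point.
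\end{lemma}

\begin{proof}
Write $\ell=\{a,b\}$ and $\ell'=\{c,d\}$. Distinct edge pairs are disjoint.

We first check that the limit set of $\LL(a,b)$ contains $A_\ell$. Fix a ball of radius $r$ about a point of $F_0$. The part of the ladder above level $r$ is coarsely connected and misses the ball. A point of the ladder at level at most $r$, if far enough from the ball, is joined to that part by flowing upward, and the flow stays outside the ball. So the ladder is one-ended, and its limit set is connected. This limit set contains $f(a)$ and $f(b)$, and therefore contains $A_\ell$. The same holds for $\ell'$.

For each $n$, the composition $H\to F_0\to F_n\to H$ induces a homeomorphism of $\partial H$. By Theorem~\ref{thm-jsj}(2), it takes $\ell,\ell'$ to distinct edge pairs of conjugates of one-ended factors. There are finitely many $H$-orbits of such pairs, so the geodesics of $H$ joining two distinct ones have uniformly bounded coarse intersection. The quasi-isometries $F_n\to H$ are uniform. Hence, for each $r$, a point of $F_n$ within $r$ of both $\ell_n(a,b)$ and $\ell_n(c,d)$ is at distance bounded independently of $n$ from $s_{abc}(n)$.

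Now let $\zeta$ be a limit point of both ladders. By quasiconvexity, a geodesic ray to $\zeta$ stays near both of them. A point of $F_n$ that is near a ladder in $X$ is near its $n$th geodesic in $F_n$. So the ray stays near $s_{abc}$, and $\zeta$ is the endpoint of this section.
\end{proof}

An edge pair \emph{crosses} a set if exactly one of its two points lies in the set.

\begin{lemma}\label{lem-two}
Let $R$ be a rigid vertex group of $H_0$, and let $U$ be a non-empty proper clopen subset of $\partial R$. Then at least two distinct edge pairs of edges at this vertex cross $U$.
\end{lemma}

\begin{proof}
Suppose none does. Add to $U$ all the sets $M_e$ whose edge pair lies in $U$. Since the diameters of the $M_e$ tend to zero, the result is a clopen subset of $\partial H_0$. This contradicts the connectedness of $\partial H_0$.

Suppose exactly one pair $\ell$ crosses $U$. Let $g\in R$ be an element of infinite order fixing both points of $\ell$. Then $\ell$ is also the only pair crossing $gU$. So no pair crosses the clopen set $U\triangle gU$, and this set misses $\ell$. By the first paragraph it is empty, that is, $gU=U$. Now take $x\in\partial R-\ell$. The sequences $g^nx$ and $g^{-n}x$ converge to the two points of $\ell$, so both points lie on the same side of $U$ as $x$. This is a contradiction.
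\end{proof}

\begin{prop}\label{prop-norigid}
If the fibers $F_n$ are uniformly quasi-isometric to $H$, then no one-ended factor of $H$ has a rigid vertex.
\end{prop}

\begin{proof}
Suppose $R$ is a rigid vertex group. It lies in a core. By Lemma~\ref{lem-finite} there are $a,b\in\partial R$ with $f(a)\ne f(b)$. Choose $\xi$ in the interior of the arc from $f(a)$ to $f(b)$ so that Lemma~\ref{lem-clopen} applies, $\xi$ is not the image of a point of an edge pair, and $\xi$ lies on at most one of the arcs $A_\ell$. By Lemma~\ref{lem-arcs}, this excludes only countably many points.

Let $U$ be the clopen set associated to the component of $\partial X-\{\xi\}$ containing $f(a)$. Then $U\cap\partial R$ contains $a$ and not $b$. An edge pair $\ell$ crossing it has $\xi\in A_\ell$, so there is at most one such pair. This contradicts Lemma~\ref{lem-two}.
\end{proof}

\section{A Family of Flat Surfaces}\label{sec-surface}

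Fix an integer $q\ge1$, and set
\[
\BB=\{(t,u): t\ge0,\ u\in[0,1]^q\}.
\]
We regard $\BB$ as a subset of the upper half-space $\Hy^{q+1}$, with $e^{-t}$ as the height. For $u=(u_1,\dots,u_q)$, put $u_0=0$ and extend $u_m$ to all $m\in\Z$ with period $q+1$. A constant is \emph{uniform} if it does not depend on $(t,u)$.

Let $\alpha=\sqrt2$ and $\Lambda=\{(j+m\alpha,m):j,m\in\Z\}$. Give $\R^2$ the norms
\[
\|(x,y)\|_t=e^t|x|+e^{-t}|y|.
\]
Since $|j^2-2m^2|\ge1$ for $m\neq0$, we have
\begin{equation}\label{eq-dio}
|j+m\alpha|\ge\frac1{4|m|}\qquad(m\ne0).
\end{equation}

\begin{lemma}\label{lem-lattice}
For $t\ge0$, every non-zero vector of $\Lambda$ has $\|\cdot\|_t$-norm at least $1$. Every translate of a subgroup of index $k$ in $\Lambda$ is $C_k$-dense in this norm, with $C_k$ independent of $t$.
\end{lemma}

\begin{proof}
The first claim is clear when $m=0$. Otherwise it follows from \eqref{eq-dio} and the inequality $\|(x,y)\|_t\ge2\sqrt{|xy|}$. The unit balls of all these norms have the same area, so the second claim follows from the first by Minkowski's second theorem.
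\end{proof}

\subsection{The construction}
For each finite sequence of integers $w=(j_1,\dots,j_m)$, possibly empty, let $S_w$ be a copy of the strip $\R\times[m,m+1]$. For $m\ge1$, glue $S_w$ to $S_{(j_1,\dots,j_{m-1})}$ along the interval
\[
I_w=[\,j_m+m\alpha+u_m,\ j_m+1+m\alpha+u_m\,]\times\{m\}.
\]
Call the result $\Sigma_u$. Thus the top side of each strip is cut into unit intervals, and a different strip is attached along each of them. The coordinates $(x,y)$ are defined on all of $\Sigma_u$, and we call their value at a point its \emph{position}.

The endpoints of the intervals $I_w$ are the \emph{tips}. Three half-discs meet at a tip $P$. So $\Sigma_u$ is a simply connected surface with boundary, with total angle $3\pi$ at $P$. The boundary component $\ell_P$ through $P$ consists of two rays. One is the part to the right of $P$ of the bottom side of the strip attached on the left of $P$. The other is the part to the left of $P$ of the bottom side of the strip attached on the right. The only other boundary component is the bottom side of $S_\emptyset$. We call all boundary components \emph{lines}. We give $\ell_P$ the coordinate $s=x-x(P)$, and the bottom of $S_\emptyset$ the coordinate $s=x$.

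The strips, tips and lines are labelled independently of $u$. Given a number $k$ of colors, we color the lines as follows. If $P$ has position $(j+m\alpha,m)$ with $m\equiv0\pmod{q+1}$, then $\ell_P$ has color $j\bmod k$. All other lines have color $0$.

Let $\Sigma_{t,u}$ be $\Sigma_u$ with the path metric defined by $\|\cdot\|_t$. A path made of horizontal and vertical segments has a \emph{horizontal length} $h$ and a \emph{vertical length} $v$, measured by $|dx|$ and $|dy|$. Its length in $\Sigma_{t,u}$ is $e^th+e^{-t}v$.

Recall that a subset $A$ of a metric space is \emph{gated} if every point $z$ has a \emph{gate} $g\in A$, meaning that $d(z,a)=d(z,g)+d(g,a)$ for all $a\in A$.

\begin{lemma}\label{lem-gates}
\begin{enumerate}
\item Any two points of $\Sigma_u$ are joined by a path that is a geodesic for all $t$. It consists of horizontal and vertical segments, and first descends and then ascends.
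\item Lines are gated, and gates do not depend on $t$.
\item For distinct lines $\ell,\ell'$ there are $g\in\ell$ and $g'\in\ell'$ such that
\[
d(z,z')=d(z,g)+d(g,g')+d(g',z')
\]
for all $z\in\ell$, $z'\in\ell'$ and all $t$. We call the geodesic from $g$ to $g'$ the \emph{bridge}.
\item The coordinate $s$ of either end of a bridge has the form $j+k\alpha+u_m-u_{m'}$ with integers $j,k,m,m'$, where $|k|$ is at most the vertical length of the bridge.
\end{enumerate}
\end{lemma}

\begin{proof}
The strips are glued in the pattern of a tree. An interval in a side of a strip is gated in that strip: move vertically to the side, then horizontally to the interval. Passing from gate to gate proves (1), and shows that the bottom of $S_\emptyset$ is gated.

Let $P$ be a tip, and let $S,S'$ be the strips containing the rays of $\ell_P$. Say that $z$ is \emph{above} $S$ if it lies in a strip whose sequence equals or extends that of $S$. If $z$ is above neither $S$ nor $S'$, its gate on $\ell_P$ is $P$. If $z$ is above $S$, let $z_1$ be its gate on the bottom side of $S$. The gate of $z$ on $\ell_P$ is then $z_1$ if $z_1\in\ell_P$, and $P$ otherwise. This proves (2).

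For (3), we may assume that $\ell'=\ell_Q$ and that $y(Q)$ is at least the height of $\ell$. By the description just given, every point of $\ell$ has gate $Q$ on $\ell'$. Take $g'=Q$, and let $g$ be the gate of $Q$ on $\ell$.

For (4), note that $s(g')=0$. Either $s(g)=0$, or $g$ is reached from $Q$ by descending and moving horizontally only to endpoints of gluing intervals. In the second case $x(g)=x(Q^*)$ for a tip $Q^*$ whose height lies between those of $\ell$ and $Q$. The formula follows.
\end{proof}

\subsection{Bounded geometry}

\begin{lemma}\label{lem-local}
For each $r$, a ball of radius $r$ in $\Sigma_{t,u}$ contains uniformly boundedly many tips and meets uniformly boundedly many lines. The tips of each color are uniformly dense.
\end{lemma}

\begin{proof}
Let $z\in S_w$ be the center. The positions of the points of the ball lie in a $\|\cdot\|_t$-ball $\Pi\subset\R^2$ of radius $r$. The positions of tips lie in $q+1$ translates of $\Lambda$. By Lemma~\ref{lem-lattice}, $\Pi$ contains at most $N_0=N_0(r)$ of them. If $n_m$ of these are at height $m$, then at most $n_m+1$ of the unit intervals at height $m$ meet $\Pi$.

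Let $Q$ be a tip in the ball, on the top side of $S_{w'}$. There are at most $N_0$ choices for its position, and this determines the length of $w'$. If $w'$ is not an initial segment of $w$, let $m$ be the first place where $w'$ differs from $w$ or $w$ has ended. The geodesic from $z$ to $Q$ passes through the gluing intervals given by all the entries of $w'$ from place $m$ on, so these intervals meet $\Pi$. If $w$ has not ended, it also passes through a second interval at height $m$, so $n_m\ge1$. Hence there are at most $N_0+1$ choices for $m$, and at most $\prod(n_i+1)\le2^{N_0}$ choices for the remaining entries. This bounds the number of tips.

Now consider the lines that meet the ball but have no tip in it. The gate of $z$ on such a line is not a tip, so it is the gate of $z$ on the bottom side of a strip below $z$. Two such lines have different heights. The geodesic from $z$ to the lower one then passes through the tip of the higher one. So there is at most one such line.

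Finally, every straight segment of $\R^2$ that points upward lifts to $\Sigma_u$, starting from any point with the right position. The tips in our coloring rule with a given residue of $j$ have their positions in a coset of a subgroup of index $k(q+1)$ of $\Lambda$. By Lemma~\ref{lem-lattice}, we can reach such a position by an upward segment of uniformly bounded length. The lift ends at a tip of the required color.
\end{proof}

\begin{prop}\label{prop-fat}
There is a uniform $N$ such that $\Sigma_{t,u}$ is $N$-quasi-isometric to an $N$-bounded fat tree. The quasi-isometry matches the lines bijectively, and respects their colors and their parametrizations by arc length.
\end{prop}

\begin{proof}
We use the Euclidean metric $e^{2t}dx^2+e^{-2t}dy^2$, which is $\sqrt2$-bi-Lipschitz to the given one. It is CAT(0), because strips are glued along convex sets in the pattern of a tree. The lines are convex, since the angle at a tip is $3\pi$. By Lemma~\ref{lem-local}, every point is within a uniform distance $R$ of the boundary.

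Let $T$ be the set of points having at least two nearest lines. A shortest segment from an interior point to the boundary is straight, because all singular points lie on the boundary. At a point of $T$, the distance functions to the nearest lines are $C^1$ and have distinct gradients. So $T$ is a locally finite graph, and the valence at a point is the number of nearest lines. Pushing away from the nearest boundary point is a deformation retraction of the interior of $\Sigma_u$ onto $T$, and it moves points by at most $R$. Hence $T$ is a planar tree without leaves. Its complementary regions correspond to the lines of $\Sigma_u$, and each line is at Hausdorff distance at most $R$ from the boundary of its region.

Take as vertices the points of valence at least $3$. The valences are uniformly bounded by Lemma~\ref{lem-local}. An edge stays within $R$ of two distinct lines, so it has uniformly bounded diameter by Lemma~\ref{lem-gates}(3). A vertex is determined by any three of its nearest lines, so each ball of given radius contains uniformly boundedly many vertices. A path of length at most $1$ retracts to a path in $T$ of bounded diameter, which therefore meets boundedly many vertices. It follows that $T$, with edges of length $1$, is uniformly quasi-isometric to $\Sigma_{t,u}$. The remaining claims follow from Lemma~\ref{lem-local} and the fact that lines are geodesics.
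\end{proof}

\section{Gluing and Flaring}\label{sec-glue}

\subsection{Standard splittings}

\begin{defn}
A \emph{standard splitting} of a group $G$ is an action on a bipartite tree $\TT$, with finite quotient and 2-ended edge groups, such that:
\begin{enumerate}
\item the vertex groups in the first class are hanging Fuchsian;
\item for each vertex $\nu$ in the second class, the stabilizer acts properly and cocompactly on a tree $C_\nu$, and $C_\nu$ is the union of the axes of the stabilizers of the edges at $\nu$.
\end{enumerate}
We call the $C_\nu$ \emph{core trees}. The splitting is \emph{linear} if each core tree is a line.
\end{defn}

\begin{lemma}\label{lem-standard}
Let $H$ be a non-elementary hyperbolic group whose cores are virtually free. Then $H$ is quasi-isometric to a group with a standard splitting. If $H$ has no rigid vertices, the splitting can be taken to be linear.
\end{lemma}

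\begin{proof}
Suppose first that $H$ is one-ended and not virtually a surface group. Collapse the edges of the JSJ tree that are not incident to hanging Fuchsian vertices. Each core $K$ is infinite and virtually free, so it acts properly, minimally and cocompactly on a tree. An edge of this tree lying on none of the axes would give a splitting of $K$ over a finite group, relative to the incident edge groups. Then $H$ would split over a finite group, which is false. So the splitting is standard. If there are no rigid vertices, the cores are 2-ended and their trees are lines.

If $H$ is virtually a surface group, use the surface of genus two, cut along a separating curve, with a cyclic vertex group for the curve.

Now let $H$ be infinite-ended. Represent the quasi-isometry types of its one-ended factors by groups $G_1,\dots,G_k$ with the splittings just found, where $k\ge0$. Take a torus with $k+1$ holes. For $i\le k$, amalgamate its $i$th boundary group with an infinite cyclic subgroup of an edge group of $G_i$, inside the adjacent vertex group of the second class. Attach the last boundary group isomorphically to a new cyclic vertex group. This is a standard splitting, and it is linear if the given ones are. The first $k$ boundary curves are part of a free basis, so the resulting group is $G_1*\dots*G_k*F_2$. It is quasi-isometric to $H$ by \cite{PW}.
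\end{proof}

For the rest of the section, fix a group $G$ with a standard splitting. The edges of core trees have length $1$. Each vertex of a core tree lies on boundedly many axes, counted with multiplicity.

A hanging Fuchsian vertex group acts properly and cocompactly on a fat tree $Q_\nu$, namely the cut locus of the boundary of its convex subset of $\Hy^2$. Each line of $Q_\nu$ corresponds to an edge of $\TT$. We identify it, equivariantly and affinely, with the axis of that edge in the adjacent core tree. We parametrize it by arc length on this axis, and color it by the $G$-orbit of the edge. The $Q_\nu$ are then $N$-bounded for a single $N$. Joining the $Q_\nu$ to the core trees by strips of width $1$ gives a tree of spaces $Y$, which is quasi-isometric to $G$.

\subsection{The fibers}
For each hanging Fuchsian vertex $\nu$, take a copy of $\Sigma_u$, colored with the colors of $Q_\nu$. Apply Proposition~\ref{prop-fat} and Lemma~\ref{lem-match} to $\Sigma_{0,0}$ and $Q_\nu$. This matches the lines of the copy with the edges of $\TT$ at $\nu$, preserving colors. It also gives an isometry from each line, with its coordinate $s$, to the corresponding axis.

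We adjust these isometries by translations of length less than $1$, as follows. Let $\mathfrak L$ be the finite set of linear forms in $u$ of the shape
\[
(u_m-u_{m'})\pm(u_n-u_{n'}),
\]
and put $M=|\mathfrak L|+1$. Choose a hanging Fuchsian vertex as the root of $\TT$, and say that a core tree at distance $2n+1$ from it has \emph{depth} $n$. In a core tree of depth $n$, parametrize each axis by arc length so that the vertices are the integers. We require the gluing map to have the form $s\mapsto s+\beta$, where $\beta\in\Z$ for the edge of $\TT$ leading towards the root, and $\beta\in n/M+\Z$ for all other edges.

Let $F_u$ be the space obtained by gluing the copies of $\Sigma_u$ directly to the core trees by these maps. The maps do not depend on $u$. Regard the core trees as horizontal. For $b=(t,u)\in\BB$, let $F_b$ be $F_u$ with the path metric $d_b$ in which horizontal lengths are multiplied by $e^t$ and vertical lengths by $e^{-t}$.

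The pieces are glued along gated subsets, in the pattern of the tree $\TT$. So by Lemma~\ref{lem-gates}, two points are joined by a path, running from gate to gate, that is a geodesic for all $t$. From now on \emph{geodesic} means such a path or a subpath of one. It \emph{crosses} a copy of $\Sigma_u$ if it enters through one line and leaves through another, in which case it contains the bridge between them.

Let $V$ be the set of all tips in all the copies. It does not depend on $u$. For $z,z'\in V$ we have
\begin{equation}\label{eq-dist}
d_{(t,u)}(z,z')=e^t\,h_u(z,z')+e^{-t}\,v(z,z'),
\end{equation}
where $h_u$ and $v$ are the horizontal and vertical lengths of the geodesic. The sequence of strips that the geodesic traverses from one side to the other does not depend on $u$, and $v$ is the number of these strips.

Two lines of $\Sigma_{t,u}$ can be very close to each other. The offsets $\beta$ prevent a geodesic from exploiting this many times in a row.

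\begin{lemma}\label{lem-chain}
There is a uniform $c>0$ with the following property. If a geodesic of $F_u$ crosses $M_1=2M+2$ copies of $\Sigma_u$, then its horizontal and vertical lengths satisfy $h(1+v)\ge c$. Consequently its length in $F_b$ has a uniform positive lower bound.
\end{lemma}

\begin{proof}
A geodesic of $\TT$ first approaches the root and then recedes from it. So our geodesic passes through $M$ core trees of consecutive depths, using in each the edge towards the root and one other edge, and with a complete bridge on either side of each.

Consider such a core tree, of depth $n$. The geodesic runs in it between the ends of two bridges, which have parameters $s+\beta$ and $s'+\beta'$ on their axes. The distance between two points of a tree with unit edges is congruent modulo $1$ to a signed sum of their parameters. Write $\|\cdot\|$ for the distance to $\Z$. By Lemma~\ref{lem-gates}(4), this part of the geodesic has horizontal length at least
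\[
\|n/M+k\alpha+\lambda(u)\|
\]
for some $\lambda\in\mathfrak L$ and $|k|\le v$.

Since $M>|\mathfrak L|$, two of our core trees give the same $\lambda$. Their depths $n,n'$ are distinct modulo $M$. The triangle inequality gives
\[
h\ge\|(n-n')/M+k''\alpha\|,\qquad |k''|\le2v .
\]
The right side is at least $1/M$ if $k''=0$. Otherwise it is at least $\|Mk''\alpha\|/M\ge1/(4M^2|k''|)$, by \eqref{eq-dio}. This proves the first claim.

If $e^th+e^{-t}v\le\epsilon\le1$ with $t\ge0$, then $h\le\epsilon$ and $hv\le\epsilon^2$. So $c\le2\epsilon$, which proves the second claim.
\end{proof}

\begin{prop}\label{prop-fibers}
\begin{enumerate}
\item The set $V$ is uniformly dense in $F_b$, and for each $r$ a ball of radius $r$ contains uniformly boundedly many points of $V$.
\item The spaces $F_b$ are uniformly hyperbolic, and each point is uniformly close to the barycenter of an ideal triangle.
\item $F_{(0,0)}$ is quasi-isometric to $G$.
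\item If the splitting is linear, all the $F_b$ are uniformly quasi-isometric to $G$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem-chain}, there is a uniform $C$ such that
\begin{equation}\label{eq-cross}
\text{a geodesic of length $r$ in $F_b$ crosses at most $C(r+1)$ copies of $\Sigma_u$.}
\end{equation}
Hence $F_b$ is uniformly quasi-isometric to the tree of spaces $F'_b$ obtained by inserting a strip of width $1$ at each gluing.

(1) The core trees are covered by axes, so $F_u$ is the union of the copies of $\Sigma_u$. Density follows from Lemma~\ref{lem-local}. A ball of radius $r$ in any one piece meets boundedly many lines. For the surfaces this is Lemma~\ref{lem-local}, and for the core trees it holds because $e^t\ge1$. By \eqref{eq-cross}, a ball of radius $r$ in $F_b$ is covered by boundedly many balls of radius $r$ in pieces. Apply Lemma~\ref{lem-local} again.

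(2) The vertex spaces of $F'_b$ are uniformly hyperbolic by Proposition~\ref{prop-fat}, and the edge spaces are geodesics in them. Every path of length $3$ in $\TT$ passes through a hanging Fuchsian vertex, entering and leaving by distinct lines. By Lemma~\ref{lem-gates}(3), these lines have uniformly bounded coarse intersection. So long hallways have bounded girth, and the combination theorem of \cite{BF} gives uniform hyperbolicity. Each point of $F_b$ lies in an isometrically embedded copy of $\Sigma_{t,u}$, and each vertex of a fat tree is a barycenter. This gives the second claim.

(3) We chose uniform quasi-isometries from the vertex spaces of $F'_{(0,0)}$ to those of $Y$, and they commute with the gluing maps up to bounded error. So they combine to a quasi-isometry.

(4) We build such a collection of quasi-isometries from $F'_b$ to $Y$ by induction, over an automorphism of $\TT$ preserving each $G$-orbit of vertices and of edges. Each core tree in either space is isometric to $\R$. Start with any isometry between corresponding core trees.

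Suppose a core tree has been mapped isometrically to a core tree in the same orbit. Match the edges of $\TT$ at these two vertices so that orbits are preserved, extending the match of the edge by which we arrived. Each new edge leads to a copy of $\Sigma_{t,u}$ and to a fat tree $Q_{\nu}$ with the same colors, and we are given an isometry between one line of each. Extend it by Proposition~\ref{prop-fat} and Lemma~\ref{lem-match}. On every other line the extension is uniformly close to an isometry onto a line of the same color. Use this isometry on the next core tree, and continue. The constants are the same at every step.
\end{proof}

\subsection{Varying the parameters}
We now regard all the $d_b$ as metrics on the one set $V$. We write $|u-u'|$ for the sup norm.

\begin{lemma}\label{lem-compare}
For each $D$ there is $K$ such that $d_{b'}\le Kd_b+K$ on $V$ whenever $b,b'\in\BB$ are at hyperbolic distance at most $D$.
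\end{lemma}

\begin{proof}
Changes in $t$ are controlled by \eqref{eq-dist}. So it suffices to treat $b=(t,u)$ and $b'=(t,u')$ with $\delta=|u-u'|\le e^{-t}$.

Take a geodesic of length $r$ in $F_b$ between two tips. Mark its endpoints, the points where it passes between a surface and a core tree, and one point on each gluing interval $I_w$ that it passes through. Between consecutive marked points it runs in one strip or in one core tree. We move the marked points to $F_{u'}$. A tip goes to the tip with the same label. A point on a line keeps its coordinate $s$. A point of $I_w$ goes to the point of the new interval $I_w$ with the nearest position.

Joining these points gives a path in $F_{u'}$ with the same vertical length and the same parts in core trees. Each position has moved by at most $\delta$. A point of $I_w$ moves only if it was within distance $1$ of an endpoint of $I_w$ in $F_b$. By Proposition~\ref{prop-fibers}(1) and \eqref{eq-cross}, at most $C(r+1)$ marked points move, with $C$ uniform. So the new path has length at most $r+2C(r+1)$.
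\end{proof}

The next lemma says that a long path cannot be nearly vertical for two different values of $u$.

\begin{lemma}\label{lem-transverse}
There are $c,C>0$ such that for all $u\ne u'$ in $[0,1]^q$, with $\delta=|u-u'|$, we have on $V$
\[
h_u+h_{u'}\ \ge\ c\,\delta\,(\delta v-C).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-lattice}, there is $C_1$ with the following property for all $\delta\le1$. Every rectangle in $y\geq1$ of width $\delta/8$ and height $C_1/\delta$ contains, for each residue $i$ modulo $q+1$, the position of a tip of $\Sigma_u$ with height congruent to $i$. Put $y_0=\lceil C_1/\delta\rceil+1$.

\emph{Claim.} Suppose paths $\gamma$ in $\Sigma_u$ and $\gamma'$ in $\Sigma_{u'}$ pass monotonically through gluing intervals with the same labels, at $y_0$ consecutive heights. Then one of them has horizontal length at least $\delta/8$.

Suppose $\gamma$ has horizontal length less than $\delta/8$, and let $x_0$ be the $x$-coordinate of one of its points. Choose $i$ with $|u_i'-u_i|=\delta$. By symmetry, assume $u_i'=u_i+\delta$. At one of our heights congruent to $i$, there is a tip position with $x\in[x_0-\delta/4,x_0-\delta/8]$. The path $\gamma$ is to the right of it, so the interval used at this height has left endpoint at least $x_0-\delta/4$. In $\Sigma_{u'}$ this interval has left endpoint at least $x_0+3\delta/4$. In the same way, at some height congruent to $0$, the interval used has right endpoint at most $x_0+\delta/4$, and this interval does not move. Since $\gamma'$ meets both intervals, its horizontal length is at least $\delta/2$. The claim follows.

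Now take the geodesics between two points of $V$ in $F_u$ and in $F_{u'}$. They traverse the same sequence of $v$ strips. Divide this sequence into $\lfloor v/y_1\rfloor$ consecutive blocks of
\[
y_1=(2M_1+2)(y_0+1)
\]
strips, discarding the remainder. Note that $1+y_1\le C_2/\delta$ for a uniform $C_2$.

If the subpath of the first geodesic corresponding to a block crosses $M_1$ surfaces, its horizontal length is at least a uniform multiple of $\delta$, by Lemma~\ref{lem-chain}. Otherwise the strips of the block lie in at most $M_1+1$ surfaces, and form at most two monotone runs in each. Some run has at least $y_0+1$ strips, and the claim applies. In either case the block contributes a uniform multiple of $\delta$ to $h_u+h_{u'}$. Summing over the blocks proves the lemma.
\end{proof}

\begin{prop}\label{prop-flare}
For all $D$ and $\lambda$ there are $\rho$ and $r_0$ with the following property. Let $b,b^-,b^+\in\BB$. Suppose $b$ is within $D$ of the hyperbolic geodesic $[b^-,b^+]$, and at distance at least $\rho$ from both ends. If $z,z'\in V$ and $d_b(z,z')\ge r_0$, then
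\[
\max\{d_{b^-}(z,z'),\,d_{b^+}(z,z')\}\ge\lambda\,d_b(z,z').
\]
\end{prop}

\begin{proof}
We omit $(z,z')$ from the notation. Write $b^\pm=(t^\pm,u^\pm)$ and $\delta=|u^+-u^-|$, and put
\[
t_0=\min\{t^-,\,t^+,\,-\log\delta\}\ge0 .
\]
The geodesic $[b^-,b^+]$ is uniformly close to the union of the two segments $\{(t,u^\pm):t_0\le t\le t^\pm\}$, and the points $(t_0,u^\pm)$ are uniformly close to each other. By Lemma~\ref{lem-compare} and symmetry, we may assume that $b=(t,u^+)$ with $t_0\le t\le t^+$. Then
\[
t^+-t\ge\rho',\qquad (t-t_0)+(t^--t_0)\ge\rho',
\]
where $\rho-\rho'$ is bounded in terms of $D$ and $q$. By \eqref{eq-dist}, $d_b=e^th_{u^+}+e^{-t}v$. There are three cases.

If $e^th_{u^+}\ge d_b/2$, then $d_{b^+}\ge e^{\rho'}d_b/2$.

If $e^{-t}v\ge d_b/2$ and $t^-\le t-\rho'/3$, then $d_{b^-}\ge e^{\rho'/3}d_b/2$.

Finally, suppose $e^{-t}v\ge d_b/2$ and $t^->t-\rho'/3$. Then both $t^\pm$ are at least $t_0+\rho'/3$. So $\delta=e^{-t_0}$, and $\delta v\ge e^{-t}v\ge d_b/2$. Lemma~\ref{lem-transverse} gives
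\[
d_{b^-}+d_{b^+}\ \ge\ e^{\rho'/3}\delta^{-1}(h_{u^-}+h_{u^+})\ \ge\ c\,e^{\rho'/3}\,(d_b/2-C).
\]
In each case the conclusion holds once $\rho$ and $r_0$ are large.
\end{proof}

\section{Proof of Main Theorems}

\begin{prop}\label{prop-bundle}
Let $G$ have a standard splitting, and let $B$ be a hyperbolic graph of bounded valence. Then $G$ is a fiber over $B$. If the splitting is linear, then $G$ is a uniform fiber over $B$.
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{BS}, $B$ embeds quasi-isometrically in $\Hy^q$ for some $q$. The hemisphere of radius $1/2$ over the center of $[0,1]^q$ is a copy of $\Hy^q$ inside $\BB$. So there is a quasi-isometric embedding $\iota:B\to\BB$. Carry out the construction of Section~\ref{sec-glue} with this $q$.

Choose $R$ so that $V$ is $R$-dense in every $F_b$. Let $X$ be the graph whose vertices are the pairs $(z,a)$, where $z\in V$ and $a$ is a vertex of $B$. Join $(z,a)$ to $(z',a)$ when $z\neq z'$ and $d_{\iota(a)}(z,z')\le2R+1$. Join $(z,a)$ to $(z,a')$ when $a$ and $a'$ are adjacent. Let $p:X\to B$ be the projection.

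The fiber over $a$ is connected and uniformly quasi-isometric to $F_{\iota(a)}$. By Proposition~\ref{prop-fibers}, $X$ has bounded valence and the fibers are controlled hyperbolic. A path of length $n$ starting over $a$ stays over the ball of radius $n$ about $a$. By Lemma~\ref{lem-compare}, its coordinate in $V$ moves a $d_{\iota(a)}$-distance bounded in terms of $n$. So the fibers are uniformly properly embedded, and $p$ is a metric graph bundle.

Let $\gamma:[-n,n]\to B$ be a geodesic. By stability of quasi-geodesics, $\iota\gamma(0)$ is uniformly close to the geodesic between the points $\iota\gamma(\pm n)$. It is far from both of them when $n$ is large. By Proposition~\ref{prop-flare}, we can fix $n$ so that the distance between two constant sections $a\mapsto(z,a)$, if large enough over $\gamma(0)$, is at least four times as large over one end of $\gamma$. A $k$-quasi-isometric section over $\gamma$ stays near the constant section through its value at $\gamma(0)$, within a fiber distance depending only on $k$ and $n$. So the bundle flares, and $X$ is hyperbolic by Theorem~\ref{thm-comb}.

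By Lemma~\ref{lem-compare} and Proposition~\ref{prop-fibers}(3), every fiber is quasi-isometric to $G$. In the linear case the constants are uniform, by Proposition~\ref{prop-fibers}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume (1). The base is locally finite and unbounded, so we can restrict the bundle to a geodesic ray. Theorem~\ref{thm-ct} and Lemma~\ref{lem-finite} then give (3). Proposition~\ref{prop-cores} shows that (3) implies (4). Lemma~\ref{lem-standard} and Proposition~\ref{prop-bundle} show that (4) implies (2). Taking the base to be a ray shows that (2) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume (1) and restrict the bundle to a ray. Proposition~\ref{prop-norigid} gives (3). If (3) holds, the cores of $H$ are 2-ended. So Lemma~\ref{lem-standard} provides a linear standard splitting, and Proposition~\ref{prop-bundle} gives (2). As before, (2) implies (1).
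\end{proof}

\section{Matching Fat Trees}\label{sec-match}

It remains to prove Lemma~\ref{lem-match}. We cut both trees into polygons of bounded size in the same combinatorial pattern, advancing along corresponding lines at the same speed.

\begin{proof}[Proof of Lemma~\ref{lem-match}]
Here \emph{bounded} means bounded in terms of $N$. After splitting vertices, we may assume that both trees are trivalent. Each edge lies on two lines, which we call \emph{adjacent}, and the lines are cyclically ordered. Choose the planar orientations so that $g$ preserves the induced orientations of $\ell$ and $\ell'$.

Two distinct lines form an \emph{arc}. Its \emph{bridge} is the shortest path between them, or their common edge if they are adjacent. The bridge determines a \emph{foot} on each of the two lines, which we record as a parameter value, up to bounded error. A \emph{side} of the arc is one of the two intervals that it cuts out of the cyclic order. A side selects a ray on each of the two lines, starting at the foot.

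There is a bounded $L$ with the following property. Given an edge, one of the two branches beyond it, and a color, there is a line of that color contained in the branch and within distance $L$ of the edge. To find it, walk into the branch away from the two lines of the edge, and use the density of the color.

\smallskip
\emph{The inductive data.} We work with pairs of arcs $(a,b)$ in $T$ and $(a',b')$ in $T'$, with corresponding sides chosen and with bridges of length at most $L$. Each of the two rays in $T$ carries an orientation-preserving isometry from its line to the corresponding line of $T'$, taking foot to foot up to an error $D$. The constant $D$ is bounded and is specified below.

To start, choose a line $b$ adjacent to $\ell$. Choose an edge of $\ell'$ near the image under $g$ of the foot, and a line $b'$ of the color of $b$ beyond that edge, as above. Use both sides of the arcs $(\ell,b)$ and $(\ell',b')$. The rays of $\ell$ carry $g$, and the rays of $b$ carry an isometry matching the feet.

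\smallskip
\emph{The inductive step.} Fix a bounded constant $S$, much larger than $D$, $L$ and $N$. On each of the two rays in $T$, choose an edge whose parameter is as close as possible to $S$ units beyond the foot. Transport these target values by the two isometries, and choose edges in $T'$ in the same way. They lie on the corresponding rays because $S$ is large.

In $T$, take the path that joins the two chosen edges through the bridge. List in order the edges leaving this path on the chosen side, beginning and ending with the chosen ones. They are the common edges of a chain of successively adjacent lines
\[
a=e_0,\ e_1,\ \dots,\ e_n=b,
\]
with $n\ge3$ bounded. In the same way we get a chain $a'=e'_0,\dots,e'_{n'}=b'$ in $T'$. Replacing a middle edge by the two edges beyond it lengthens a chain by one. So we can arrange that $n=n'$.

We now make the colors agree. For $1\le i\le n-1$, choose a line $x_i$ with the color of $e'_i$, beyond the common edge of $e_{i-1}$ and $e_i$ and within $L$ of it. Choose $x'_i$ with the color of $e_i$, beyond the common edge of $e'_i$ and $e'_{i+1}$ and within $L$ of it. Match the two sequences
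\[
\begin{array}{cccccccc}
a,&x_1,&e_1,&x_2,&\dots,&x_{n-1},&e_{n-1},&b,\\
a',&e'_1,&x'_1,&e'_2,&\dots,&e'_{n-1},&x'_{n-1},&b'
\end{array}
\]
term by term. This preserves colors and cyclic order. We call each sequence a \emph{polygon}.

Consecutive terms form new arcs, with bridges of length at most $L$. For each new arc choose the side containing no line of the polygon. The rays on $a$ and $b$ keep their isometries. The new feet on $a,a',b,b'$ differ from their target values by an error that depends only on $N$ and $L$, and not on $S$ or on the old error. We take $D$ larger than twice this error and than the error at the start. Each ray on a new line receives the orientation-preserving isometry that matches its foot with the corresponding foot. So the inductive data are reproduced.

The two feet on a new line are boundedly close, in both trees. Hence the isometries carried by its two rays differ by a bounded amount.

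\smallskip
\emph{Conclusion.} Let $c$ be a line on the chosen side of an arc. Either $c$ belongs to the next polygon, or it lies on the chosen side of one of the new arcs. In the second case it is strictly closer to the new bridge than to the old one. So every line of either tree eventually appears in a polygon, and we obtain a color-preserving bijection between the lines.

Let $\mathcal P$ be the tree whose vertices are the polygons, two being adjacent when they share an arc. It is the same tree for $T$ and for $T'$. The bridges of a polygon lie in a set of bounded diameter, and we send the polygon to a point of this set. The resulting map $\mathcal P\to T$ is coarsely Lipschitz. It is coarsely surjective, because successive feet on a ray are about $S$ apart.

A geodesic of $T$ between the images of two polygons passes boundedly close to the bridge of every arc separating them. Each ball of given radius meets boundedly many bridges of length at most $L$. So distances in $\mathcal P$ are bounded linearly by distances in $T$, and $\mathcal P\to T$ is a quasi-isometry with bounded constants. The same holds for $T'$.

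The induced quasi-isometry $\phi:T\to T'$ takes each foot boundedly close to the corresponding foot. The feet are coarsely dense in each line, and on each ray they correspond under the assigned isometry up to the error $D$. So on each line $\phi$ is boundedly close to an isometry, and on $\ell$ it is boundedly close to $g$.
\end{proof}

\begin{thebibliography}{BHLM26}

\bibitem[BF92]{BF}
M.~Bestvina and M.~Feighn.
\newblock A combination theorem for negatively curved groups.
\newblock {\em J. Differential Geom.}, 35:85--101, 1992.

\bibitem[BHLM26]{BHLM}
I.~Bhattacharyya, R.~Halder, N.~Lazarovich, and M.~Mj.
\newblock Finiteness of {C}annon--{T}hurston fibers.
\newblock arXiv:2603.22428, 2026.

\bibitem[BN08]{BN}
J.~Behrstock and W.~Neumann.
\newblock Quasi-isometric classification of graph manifold groups.
\newblock {\em Duke Math. J.}, 141:217--240, 2008.

\bibitem[Bow98]{Bow98}
B.~H. Bowditch.
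\newblock Cut points and canonical splittings of hyperbolic groups.
\newblock {\em Acta Math.}, 180:145--186, 1998.

\bibitem[Bow13]{Bow13}
B.~H. Bowditch.
\newblock Stacks of hyperbolic spaces and ends of 3-manifolds.
\newblock In {\em Geometry and topology down under}, Contemp. Math. 597, pages 65--138. Amer. Math. Soc., 2013.

\bibitem[BS00]{BS}
M.~Bonk and O.~Schramm.
\newblock Embeddings of {G}romov hyperbolic spaces.
\newblock {\em Geom. Funct. Anal.}, 10:266--306, 2000.

\bibitem[CM11]{CMac}
C.~H. Cashen and N.~Macura.
\newblock Line patterns in free groups.
\newblock {\em Geom. Topol.}, 15:1419--1475, 2011.

\bibitem[CM17]{CMar}
C.~H. Cashen and A.~Martin.
\newblock Quasi-isometries between groups with two-ended splittings.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 162:249--291, 2017.

\bibitem[CM22]{CM}
M.~Carrasco and J.~M. Mackay.
\newblock Conformal dimension of hyperbolic groups that split over elementary subgroups.
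\newblock {\em Invent. Math.}, 227:795--854, 2022.

\bibitem[LMM24]{LMM}
N.~Lazarovich, A.~Margolis, and M.~Mj.
\newblock Commensurated hyperbolic subgroups.
\newblock {\em Trans. Amer. Math. Soc.}, 377, 2024.

\bibitem[LS14]{LS}
C.~J. Leininger and S.~Schleimer.
\newblock Hyperbolic spaces in {T}eichm\"uller spaces.
\newblock {\em J. Eur. Math. Soc.}, 16:2669--2692, 2014.

\bibitem[MS12]{MS}
M.~Mj and P.~Sardar.
\newblock A combination theorem for metric bundles.
\newblock {\em Geom. Funct. Anal.}, 22:1636--1707, 2012.

\bibitem[PW02]{PW}
P.~Papasoglu and K.~Whyte.
\newblock Quasi-isometries between groups with infinitely many ends.
\newblock {\em Comment. Math. Helv.}, 77:133--144, 2002.

\bibitem[Swa96]{Swa}
G.~A. Swarup.
\newblock On the cut point conjecture.
\newblock {\em Electron. Res. Announc. Amer. Math. Soc.}, 2:98--100, 1996.

\end{thebibliography}

\end{document}
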